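\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\proof}{\noindent{\bf Proof\ }}
\newcommand{\eproof}{\hfill$\blacksquare$\bigskip}
\newcommand{\CC}{\mathcal C}
\newcommand{\CF}{\mathcal F}
\newcommand{\CG}{\mathcal G}
\newcommand{\CR}{\mathcal R}
\newcommand{\C}{\mathbb C}
\newcommand{\tens}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\mathrm d}

\title{Braided Cyclic Cohomology and its Gauge Invariance\\ by Modules and Gluing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Akrami and Majid that a ribbon algebra in a braided monoidal category has a cocyclic module, and that this module is unchanged by gauge transformations, in particular by Drinfeld cochain twists. The cyclic relations come from one identity for left modules. Invariance comes from performing the same construction in the comma category of the tensor functor, after which no face, degeneracy or rebracketing has to be checked. The same identities show that characters of closed traces are braided cyclic cocycles.
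\end{abstract}

\section{Introduction}

In \cite{AM}, Akrami and Majid carried the cyclic cohomology of Connes \cite{Con}, in the twisted form of \cite{KMT}, over to algebras in braided monoidal categories. They wanted to treat nonassociative algebras, such as the octonions \cite{AlbMa}, which arise from associative ones by a cochain twist. Their input is an algebra $A$ with an automorphism $\sigma$ that is multiplicative up to a double braiding. Their main theorem has two parts: the tensor powers of such a \emph{ribbon algebra} yield a cocyclic module \cite[Theorem~4]{AM}, and gauge equivalent ribbon algebras yield isomorphic cocyclic modules \cite[Theorem~9]{AM}. We reprove both parts in their original generality, as Theorems~\ref{relations} and~\ref{gauge} below.

The first part was originally proved by a case-by-case calculation with braid diagrams. B\"ohm and \c Stefan \cite{BS} later placed it in a general theory whose data are two monads, a distributive law between them, a comparison transformation and a transposition map. The cyclic operator is then built by iterating the distributive law; see \cite{GLS} for a 2-categorical account. Hassanzadeh, Khalkhali and Shapiro \cite{HKS} obtain cyclic modules efficiently from naturality once a symmetric 2-trace on the category has been supplied, and Bartulovi\'c \cite{Bar} works with braided categories that have a twist. For the second part, the only proof we know is the one in \cite{AM}. It constructs a strict model of each category, defines a comparison isomorphism for every bracketing, shows that these respect all higher associators, and assembles them into a strict braided functor.

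Our proof rests on two observations. The first is that each left $A$-module $X$, with action $\ell$, carries a natural morphism
\[ r_X=\ell(\sigma\tens\id)\Psi_{X,A}:X\tens A\to X, \]
and that the ribbon axiom makes this family associative. The last face is an instance of $r$, so the simplicial object is a two-sided bar construction \cite{May} for the single monad $-\tens A$. The cyclic operator is the last face composed with the extra degeneracy, and its relations follow from the simplicial ones. No second monad, distributive law, trace or twist on the category is needed.

The second observation is that the axioms of a tensor functor $T:\CC\to\CC'$ are just what is needed to make its comma category braided monoidal. The algebra $A$ and its transform $A'$ together form one ribbon algebra in that category. A face of this algebra is, by definition, a commuting square that compares a face of $A'$ with a face of $A$, and likewise for the other operators. This is the invariance theorem. The strict models and the coherence argument for $T$ are replaced by three one-line checks.

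The ingredients have earlier sources. The morphism $r_X$ is the one-sided form of the action of the braided enveloping algebra used by Hadfield and Kr\"ahmer \cite[Section~3.1]{HK}, and Lemma~\ref{wrap} is close to their verification of that action and to the transposition axiom in \cite{BS}. Trading the cyclic operator for an extra degeneracy is due to Dwyer and Kan \cite{DK}. The comma category is Artin gluing, whose monoidal version is familiar in categorical logic \cite{HS}, although we have not seen it applied to this theorem.

Section~2 fixes conventions and constructs the glued category. Section~3 proves the main theorem. It also contains a short proof of the theorem on characters of differential calculi \cite[Theorem~8]{AM}, on which the main theorem does not depend. Section~4 specialises to cochain twists and Section~5 illustrates the result on the octonions. The only outside result used in Sections~2 and~3 is Mac Lane's coherence theorem.

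\section{Preliminaries: monoidal categories, tensor functors and gluing}

We keep the setting of \cite{AM}. Thus $\CC$ is a braided monoidal Ab-category, meaning that its Hom sets are abelian groups and that composition and $\tens$ are biadditive. The associator is $\Phi_{U,V,W}:U\tens(V\tens W)\to(U\tens V)\tens W$ and the braiding is $\Psi_{U,V}:U\tens V\to V\tens U$. The unit $\one$ is strict, and $\Phi,\Psi$ are identities when one of their arguments is $\one$.

By Mac Lane's theorem \cite[VII.2]{Mac}, all isomorphisms built from $\Phi^{\pm1}$ between two given bracketings of a tensor word agree. We therefore omit $\Phi$ in calculations that take place inside one category. The hexagon axioms then read
\begin{equation}\label{hex}
\Psi_{U\tens V,W}=(\Psi_{U,W}\tens\id)(\id\tens\Psi_{V,W}),\qquad
\Psi_{U,V\tens W}=(\id\tens\Psi_{U,W})(\Psi_{U,V}\tens\id).
\end{equation}
Tensor powers are bracketed from left to right. This loses nothing, since a morphism of the strict model in \cite{AM} has exactly one representative for each choice of bracketings. Whenever a functor is involved we write $\Phi$ explicitly.

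\begin{defi}\label{tenfun}
A \emph{tensor functor} $(T,\CF):\CC\to\CC'$ consists of an additive functor with $T\one=\one'$ and isomorphisms $\CF_{U,V}:TU\tens TV\to T(U\tens V)$, equal to the identity if $U$ or $V$ is $\one$, such that
\begin{align}
T(f\tens g)\,\CF&=\CF\,(Tf\tens Tg),\label{F1}\\
T(\Phi)\,\CF_{U,V\tens W}(\id\tens\CF_{V,W})&=\CF_{U\tens V,W}(\CF_{U,V}\tens\id)\,\Phi',\label{F2}\\
T(\Psi)\,\CF_{U,V}&=\CF_{V,U}\,\Psi'.\label{F3}
\end{align}
It is a \emph{gauge transformation} if $T$ is invertible.
\end{defi}

Given a tensor functor, let $\CG$ be the following comma category. An object is a triple $(X',X,x)$ with $X'\in\CC'$, $X\in\CC$ and $x:X'\to TX$. A morphism $(X',X,x)\to(Y',Y,y)$ is a pair $(f',f)$ of morphisms $f':X'\to Y'$ and $f:X\to Y$ obeying
\begin{equation}\label{square}
y\,f'=T(f)\,x.
\end{equation}
Pairs are composed and added componentwise. For $Y\in\CC$ we write $Y^\natural=(TY,Y,\id)$.

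\begin{prop}\label{glue}
(i) $\CG$ is a braided monoidal Ab-category with unit $\one^\natural$ and
\[ (X',X,x)\tens(Y',Y,y)=\big(X'\tens Y',\ X\tens Y,\ \CF_{X,Y}(x\tens y)\big). \]
Morphisms are tensored componentwise, the associator is $(\Phi',\Phi)$ and the braiding is $(\Psi',\Psi)$. In particular, the projections to $\CC'$ and $\CC$ preserve all of this structure strictly.

(ii) Each $f:X\to Y$ lifts to exactly one morphism $(X',X,x)\to Y^\natural$, namely $(T(f)x,f)$.
\end{prop}
\proof For (i) we must see that the proposed pairs obey (\ref{square}). Let $(f',f)$ be a morphism from $x_1$ to $x_2$, and $(g',g)$ one from $y_1$ to $y_2$, where we name objects by their third entries. By (\ref{F1}), (\ref{F2}) and (\ref{F3}) in turn, together with the naturality of $\Phi'$ and $\Psi'$,
\begin{align*}
T(f\tens g)\,\CF(x_1\tens y_1)&=\CF\big(T(f)x_1\tens T(g)y_1\big)=\CF(x_2\tens y_2)\,(f'\tens g'),\\
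T(\Phi)\,\CF\big(x\tens\CF(y\tens z)\big)&=\CF(\CF\tens\id)\Phi'\big(x\tens(y\tens z)\big)=\CF\big(\CF(x\tens y)\tens z\big)\,\Phi',\\
T(\Psi)\,\CF(x\tens y)&=\CF\,\Psi'(x\tens y)=\CF(y\tens x)\,\Psi'.
\end{align*}
If a pair of isomorphisms obeys (\ref{square}) then so does the pair of inverses. The unit is strict because $\CF_{X,\one}=\CF_{\one,X}=\id$. Naturality, biadditivity, the pentagon and the hexagons are equations between pairs, and they hold in each component. Part (ii) is (\ref{square}) with $y=\id$.
\eproof

\section{Braided Hochschild and cyclic cohomology}

\begin{defi}[\cite{AM}]\label{ribbon}
A \emph{ribbon algebra} in $\CC$ is an associative unital algebra $(A,m,\eta)$ in $\CC$ with an automorphism $\sigma$ of the object $A$ such that
\[ m(\sigma\tens\sigma)\Psi_{A,A}^2=\sigma m,\qquad \sigma\eta=\eta. \]
\end{defi}

Fix a ribbon algebra. If $(X,\ell)$ is a left $A$-module in $\CC$, then so is $(X\tens A,\ell\tens\id)$. We put
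\[ r_X=\ell(\sigma\tens\id)\Psi_{X,A}:X\tens A\to X. \]
The next lemma is the only place where the ribbon axioms or the hexagons enter.

\begin{lm}\label{wrap}
For left modules $X,Y$ and a module morphism $f:X\to Y$,
\[ (a)\ \ f\,r_X=r_Y(f\tens\id),\qquad (b)\ \ r_X(\id\tens\eta)=\id,\qquad (c)\ \ r_X\,r_{X\tens A}=r_X(\id\tens m). \]
\end{lm}
\proof Part (a) is the naturality of $\Psi$. So is (b), given that $\sigma\eta=\eta$. For (c), write $\Psi=\Psi_{A,A}$. By (\ref{hex}) and naturality,
\[ \Psi_{A\tens X,A}\Psi_{X\tens A,A}=(\Psi\tens\id)\Psi_{X,A\tens A}(\id\tens\Psi)=(\Psi^2\tens\id)\Psi_{X,A\tens A}. \]
Moving $\ell$ and $\sigma$ through the second braiding and using $\ell(\id\tens\ell)=\ell(m\tens\id)$, we get
\begin{align*}
r_X\,r_{X\tens A}&=\ell\big(m(\sigma\tens\sigma)\tens\id\big)\Psi_{A\tens X,A}\Psi_{X\tens A,A}
=\ell\big(m(\sigma\tens\sigma)\Psi^2\tens\id\big)\Psi_{X,A\tens A}\\
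&=\ell(\sigma m\tens\id)\Psi_{X,A\tens A}=r_X(\id\tens m).
\end{align*}
\eproof

Let $C_n=A^{\tens(n+1)}$, which is a left module by multiplication on the first factor. The operators of \cite{AM} on $C_n$ are
\begin{align*}
d_i&=\id^{\tens i}\tens m\tens\id^{\tens(n-i-1)}\quad(0\le i<n), & d_n&=d_0t\quad(n\ge1),\\
s_i&=\id^{\tens(i+1)}\tens\eta\tens\id^{\tens(n-i)}\quad(0\le i\le n), & \lambda&=(-1)^nt,
\end{align*}
where $t=(\sigma\tens\id)\Psi_{A^{\tens n},A}$. We call $d_n$ the \emph{last} face and the other faces \emph{inner}. We also use the extra degeneracy $s_{-1}=\eta\tens\id$. Then on $C_n$
\begin{equation}\label{key}
d_n=r_{C_{n-1}},\qquad t=d_{n+1}s_{-1}.
\end{equation}
The first equality is the definition of $r$. For the second, $ts_{-1}=s_0t$ by naturality of $\Psi$, so $d_{n+1}s_{-1}=d_0s_0t=t$.

\begin{thm}\label{relations}
The following relations hold on $C_n$.
\begin{align*}
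&(i)&& d_id_j=d_{j-1}d_i\quad(0\le i<j\le n),\\
&(ii)&& s_is_j=s_{j+1}s_i\quad(0\le i\le j\le n),\\
&(iii)&& d_is_j=s_{j-1}d_i\ \ (i<j),\quad d_is_j=\id\ \ (i=j,j+1),\quad d_is_j=s_jd_{i-1}\ \ (i>j+1),\\
&(iv)&& d_i\lambda=-\lambda d_{i-1}\quad(1\le i\le n),\qquad d_0\lambda=(-1)^nd_n,\\
&(v)&& s_i\lambda=-\lambda s_{i-1}\quad(1\le i\le n),\qquad s_0\lambda=(-1)^n\lambda^2s_n,\\
&(vi)&& d_i\lambda^{n+1}=\lambda^nd_i\quad(0\le i\le n),\\
&(vii)&& s_i\lambda^{n+1}=\lambda^{n+2}s_i\quad(0\le i\le n).
\end{align*}
\end{thm}
\proof The cases of (i)--(iii) without a last face are the usual identities of the bar resolution: operations on disjoint factors commute, and overlapping ones are related by the associative and unit laws. For the same reason these cases hold with $s_{-1}$ allowed.

The inner faces and $s_0,s_1,\dots$ are module morphisms. Applying Lemma~\ref{wrap}(a) to them gives $d_id_n=d_{n-1}d_i$ for $i<n-1$ and $s_jd_n=d_{n+1}s_j$ for $0\le j<n$. The two cases that remain, $d_{n+1}s_n=\id$ and $d_{n-1}d_n=d_{n-1}d_{n-1}$, are Lemma~\ref{wrap}(b) and (c). This proves (i)--(iii).

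Substituting $t=d_{n+1}s_{-1}$ and using what has just been proved,
\begin{align*}
d_it&=d_nd_is_{-1}=d_ns_{-1}d_{i-1}=td_{i-1}&&(1\le i\le n),\\
s_it&=d_{n+2}s_is_{-1}=d_{n+2}s_{-1}s_{i-1}=ts_{i-1}&&(0\le i\le n),\\
ts_n&=d_{n+2}s_{-1}s_n=d_{n+2}s_{n+1}s_{-1}=s_{-1}.
\end{align*}
Hence $s_0t=t^2s_n$, while $d_0t=d_n$ by definition. Restoring the signs gives (iv) and (v). Finally $\lambda^{n+1}=t^{n+1}$ on $C_n$, and moving one $t$ at a time gives (vi) and (vii):
\[ d_it^{n+1}=t^id_0t^{n+1-i}=t^id_nt^{n-i}=t^nd_i,\qquad
s_it^{n+1}=t^is_0t^{n+1-i}=t^{i+2}s_nt^{n-i}=t^{n+2}s_i. \]
\eproof

By (vi) and (vii), precomposition with $d_i$, $s_i$ and $\lambda$ preserves the groups
\[ C^n(\CC;A,\sigma)=\{\varphi\in\Hom(C_n,\one)\ |\ \varphi\lambda^{n+1}=\varphi\}, \]
and by (i)--(v) it makes them a cocyclic module. Put $b=\sum_i(-1)^id_i$. The cohomology for $\varphi\mapsto\varphi b$ is the braided Hochschild cohomology $HH^*(\CC;A,\sigma)$. That of the subcomplex of cochains with $\varphi\lambda=\varphi$ is the braided cyclic cohomology $HC^*(\CC;A,\sigma)$.

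Differential calculi are a source of cocycles for this theory.

\begin{defi}\label{calculus}
A \emph{differential calculus} of degree $n$ on $A$ is a unital graded algebra $\Omega_0=A,\Omega_1,\dots,\Omega_n$ in $\CC$ with morphisms $\dd:\Omega_k\to\Omega_{k+1}$ obeying $\dd^2=0$ and the graded Leibniz rule. A \emph{closed weak ribbon graded trace} on it is a morphism $\int:\Omega_n\to\one$ with $\int\dd=0$ and $\int m=\int r_{\Omega_n}$ on $\Omega_n\tens A$.
\end{defi}

Here $m$ stands for any iterated product of forms. The last condition is the twisted trace property $\int m=\int m(\sigma\tens\id)\Psi_{\Omega_n,A}$ of \cite{AM}. That paper also asks that $A$ generate the calculus, which we do not need.

\begin{thm}\label{character}
The character $\varphi=\int m(\id\tens\dd^{\tens n}):C_n\to\one$ of such a trace is a braided cyclic cocycle, that is, $\varphi b=0$ and $\varphi\lambda=\varphi$.
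\end{thm}
\proof Let $c_k=m(\id\tens\dd^{\tens k}):C_k\to\Omega_k$, a morphism of left modules, and let $b'$ be the alternating sum of the inner faces. We claim that
\begin{equation}\label{planar}
c_kb'=(-1)^km(c_k\tens\id)\quad\hbox{on }C_{k+1}.
\end{equation}
This is clear for $k=0$. For $k\ge1$ we have $b'=b'\tens\id+(-1)^k\id\tens m$, so induction and the Leibniz rule give
\[ c_kb'=(-1)^k\big(m(c_{k-1}\tens\dd m)-m(c_{k-1}\tens\id\tens\dd)\big)=(-1)^km(c_{k-1}\tens\dd\tens\id), \]
as claimed. By Lemma~\ref{wrap}(a), the trace property and (\ref{planar}),
\[ \varphi d_{n+1}=\textstyle\int r_{\Omega_n}(c_n\tens\id)=\int m(c_n\tens\id)=(-1)^n\varphi b', \]
which says that $\varphi b=0$. For $n\ge1$ we also have $\varphi s_{-1}=\int m\,\dd^{\tens n}=\int\dd\,c_{n-1}=0$. Now (iii) for $s_{-1}$ and (\ref{key}) give Connes' homotopy formula \cite{Con}
\[ \id-\lambda=bs_{-1}+s_{-1}b'\quad\hbox{on }C_n, \]
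whose last term is absent if $n=0$. Composing with $\varphi$ shows that $\varphi\lambda=\varphi$.
\eproof

We turn to the second part of the main theorem.

\begin{thm}\label{gauge}
Let $(T,\CF):\CC\to\CC'$ be a tensor functor and $A$ a ribbon algebra in $\CC$. Then $A'=TA$ is a ribbon algebra in $\CC'$ with
\[ m'=T(m)\CF_{A,A},\qquad \eta'=T\eta,\qquad \sigma'=T\sigma. \]
Set $S_0=\id$ and $S_n=\CF_{C_{n-1},A}(S_{n-1}\tens\id)$. Then
\[ \bar T:C^n(\CC;A,\sigma)\to C^n(\CC';A',\sigma'),\qquad \bar T(\varphi)=T(\varphi)S_n, \]
is a morphism of cocyclic modules. For a gauge transformation it is an isomorphism, and so it induces isomorphisms on $HH^*$ and $HC^*$.
\end{thm}
\proof By Proposition~\ref{glue}(ii), the morphisms $m,\eta,\sigma$ lift to $A^\natural$ as $(m',m)$, $(\eta',\eta)$ and $(\sigma',\sigma)$, the last being invertible. Each axiom of a ribbon algebra equates two morphisms with target $A^\natural$. Their components in $\CC$ agree, so they are equal by uniqueness of lifts. Thus $A^\natural$ is a ribbon algebra in $\CG$, and its projection $A'$ is one in $\CC'$.

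The formula for $\tens$ in $\CG$ gives
\[ C_n(A^\natural)=\big(C_n(A'),\ C_n(A),\ S_n\big). \]
Let $u:C_p(A)\to C_q(A)$ be one of the operators $d_i,s_i,\lambda$, and let $u'$ be the corresponding operator for $A'$. These operators are words in $m,\eta,\sigma,\Phi^{\pm1},\Psi$ with a sign, so the corresponding operator for $A^\natural$ is the pair $(u',u)$. Since this pair is a morphism of $\CG$, it obeys (\ref{square}):
\[ S_q\,u'=T(u)\,S_p. \]
Hence $\bar T(\varphi u)=\bar T(\varphi)u'$ for every $\varphi:C_q(A)\to\one$. In particular the additive map $\bar T$ respects the condition $\varphi\lambda^{n+1}=\varphi$, and it is a morphism of cocyclic modules.

Each $S_n$ is invertible. If $T$ is too, then $\bar T$ is a bijection $\Hom(C_n(A),\one)\to\Hom(C_n(A'),\one')$. It intertwines $\lambda$ and $\lambda'$, so it restricts to a bijection between the elements fixed by their $(n+1)$-st powers.
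\eproof

\noindent\emph{Remark}. The same lifting applies to a calculus and its trace, since each axiom in Definition~\ref{calculus} equates morphisms with target $\Omega_k^\natural$ or $\one^\natural$. So the $T\Omega_k$ form a calculus on $A'$ with trace $T(\int)$, and its character is $\bar T(\varphi)$. Note also that the inverse of $\sigma$ plays no part in the relations, and that the inverse of $\CF$ is needed only for the last assertion of Theorem~\ref{gauge}.

\section{Quasialgebras obtained by cochain twists}

Let $H$ be a coquasitriangular coquasibialgebra over $\C$, with 3-cocycle $\phi$ and coquasitriangular structure $\CR$, in the conventions of \cite[Section~4.1]{AM}. We write left coactions as $u\mapsto u_{(1)}\tens u_{(2)}$ and multiply linear forms on $H^{\tens k}$ by convolution. Such a form $g$ acts on a tensor product of $k$ comodules by
\[ \widehat g\,(u^1\tens\cdots\tens u^k)=g(u^1_{(1)},\dots,u^k_{(1)})\,u^1_{(2)}\tens\cdots\tens u^k_{(2)}, \]
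and $\widehat h\,\widehat g=\widehat{gh}$ by coassociativity. The category $H$-Com of left comodules has associator $\widehat\phi$, and its braiding is $\widehat{\CR_{21}}$ followed by the flip.

A 2-cochain is a convolution invertible form $F$ on $H^{\tens2}$ with $F(a,1)=F(1,a)=\epsilon(a)$. Put $F_{1,23}(a,b,c)=F(a,bc)$ and $F_{12,3}(a,b,c)=F(ab,c)$. The cotwist $H^F$ \cite{Dri,Maj} is the coalgebra $H$ with the product $*$ and the forms $\phi_F,\CR_F$ determined by
\begin{gather*}
(a_{(1)}*b_{(1)})F(a_{(2)},b_{(2)})=F(a_{(1)},b_{(1)})\,a_{(2)}b_{(2)},\\
\phi_F\,F_{12}\,F_{12,3}=F_{23}\,F_{1,23}\,\phi,\qquad \CR_F\,F=F_{21}\,\CR.
\end{gather*}

\begin{thm}\label{twist}
Let $(A,\sigma)$ be a ribbon algebra in $H$-{\rm Com}, and let $A_F$ be the comodule $A$ with product $a\cdot b=F(a_{(1)},b_{(1)})a_{(2)}b_{(2)}$. Then $(A_F,\sigma)$ is a ribbon algebra in $H^F$-{\rm Com}, and there is an isomorphism of cocyclic modules
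\[ C^n(H\hbox{-{\rm Com}};A,\sigma)\to C^n(H^F\hbox{-{\rm Com}};A_F,\sigma),\qquad
\varphi\mapsto\varphi_F=\varphi\,\widehat{F_n}\cdots\widehat{F_2}\,\widehat{F_1}, \]
where $F_k(h^0,\dots,h^k)=F\big((\cdots(h^0h^1)\cdots)h^{k-1},h^k\big)$ acts on the first $k+1$ factors.
\end{thm}
\proof As in \cite{Maj}, take $T=\id$ and $\CF_{U,V}=\widehat F$. The equation defining $*$ says that $\widehat F$ is a comodule morphism from the twisted tensor product to the original one. It is invertible, natural and normalised. By the rule $\widehat h\,\widehat g=\widehat{gh}$, the equations defining $\phi_F$ and $\CR_F$ give (\ref{F2}) and (\ref{F3}). So $(T,\CF)$ is a gauge transformation and Theorem~\ref{gauge} applies. Here $A'=A_F$ and $\CF_{C_{k-1},A}=\widehat{F_k}$, so that $S_n=\widehat{F_n}\cdots\widehat{F_1}$.
\eproof

\section{Example: the octonions}

Let $G$ be an abelian group and $H=\C G$ with trivial $\phi$ and $\CR$, so that comodules are $G$-graded vector spaces. Any character $\chi$ of $G$ makes $A=\C G$ a ribbon algebra with $\sigma(g)=\chi(g)g$. Its $n$-cochains are the functions on $G^{n+1}$ supported where $g_0\cdots g_n=e$, and Theorem~\ref{twist} becomes the formula of \cite[Section~4.2]{AM},
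\[ \varphi_F(g_0,\dots,g_n)=F(g_0,g_1)F(g_0g_1,g_2)\cdots F(g_0\cdots g_{n-1},g_n)\,\varphi(g_0,\dots,g_n). \]
For $G=\mathbb Z_2^3$ and the sign cochain of \cite{AlbMa}, the algebra $A_F$ is the complex octonions. Their braided cyclic complex is therefore obtained from that of the associative algebra $\C\mathbb Z_2^3$ by changing the signs of the values of cochains.

\end{document}
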